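\documentclass[twoside,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Definition}{Definition}
\newtheorem{Proposition}{Proposition}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Remark}{Remark}
\newcommand{\CC}{{\cal C}}
\newcommand{\RR}{{\cal R}}
\newcommand{\EE}{{\cal E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rm}{\mathop{\rm Rm}\nolimits}
\newcommand{\nocut}{\mathop{\rm NoCut}\nolimits}
\newcommand{\noconj}{\mathop{\rm NoConj}\nolimits}
\title{Every positively curved germ occurs in a sphere satisfying the Ma--Trudinger--Wang condition\footnote{{\it Mathematics Subject Classification}: Primary 53C21; Secondary 49Q22; {\it Keywords}: Monge problem, $c$-curvature, cross-curvature, Jacobi fields, flexibility}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A germ of Riemannian metric occurs in a closed manifold satisfying the strict Ma--Trudinger--Wang condition if and only if its sectional curvature is positive. It follows that this condition does not imply non-negative cross-curvature, which answers a question of Kim and McCann. The proof perturbs the Jacobi equation of a space form by a logarithmic curvature well, whose unbounded contribution to the $c$-curvature has the favourable sign.
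\end{abstract}

\section{Introduction and main results}
Given two probability measures on a closed Riemannian manifold $M$, Monge's problem for the cost $c=\frac12d^2$ asks for the cheapest map which carries the first measure to the second. McCann \cite{mcc} showed that there is exactly one when the first measure has a density. The regularity of this map is governed by a fourth-order expression in $c$, discovered by Ma, Trudinger and Wang \cite{mtw}. Kim and McCann \cite{km1} recognized in it a curvature of a pseudo-Riemannian metric on $M\times M$, the cross-curvature. Its non-negativity on orthogonal pairs of vectors is the condition (A3w), its positivity on such pairs is (A3s), and its non-negativity on all pairs is denoted by NNCC. Loeper \cite{loe} proved that (A3w) is necessary for the continuity of optimal maps (see also \cite{frv1}) and that it forces the sectional curvature to be non-negative. Kim \cite{kim} showed that positive curvature is not enough for (A3w). According to two recent preprints \cite{oa1,oa2}, (A3w) implies the convexity of the injectivity domains and is also sufficient for continuity.

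The stronger condition NNCC is the one which behaves well under products. Indeed, Kim and McCann \cite{km2} proved that a Riemannian product of two manifolds of positive dimension is (A3w) if and only if both factors are NNCC. They observed that the two conditions differ for the logarithmic cost, and they left open whether a Riemannian manifold can be (A3w) without being NNCC \cite[Section 3]{km2}. The question reappears among the final remarks of \cite{lpz}. The closed examples that we know of do not decide it. Quotients of spheres and of compact Lie groups are NNCC \cite{km2,lpz}. Small $C^4$ deformations of spherical space forms are (A3s) \cite{lv,dg1,fr,frv2}, but Delano\"e and Ge \cite{dg2} proved that, in dimension two, they are NNCC as well. We will answer the question in every dimension, by showing that (A3s) places no restriction on the local geometry of a closed manifold beyond the sign of its curvature.\\

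We first fix the terminology. Manifolds are smooth and connected, and have dimension $n\geq2$ unless stated otherwise. Let $\noconj\subset TM$ be the set of those $(m,V)$ for which the geodesic $t\in[0,1]\mapsto\exp_m(tV)$ contains no point conjugate to $m$. Let $\nocut\subset\noconj$ be the set of those for which it contains no cut point of $m$. On $\nocut$, let $A(m,V)$ be the Hessian at $m$ of $c(\cdot,\exp_mV)$. This quadratic form extends smoothly to $\noconj$ by means of Jacobi fields (Section \ref{sec-expr}). Following \cite{dg2}, we call
$$\CC(m,V)(\xi,\nu)=-\frac{d^2}{d\lambda^2}\Big|_{\lambda=0}A(m,V+\lambda\nu)(\xi),\qquad \xi,\nu\in T_mM,$$
the $c$-curvature. On $\nocut$ it is one half of the cross-curvature.

\begin{Definition}
The manifold $M$ is NNCC if $\CC(m,V)(\xi,\nu)\geq0$ for all $(m,V)\in\nocut$ and all $\xi,\nu$. It is (A3w) if this holds whenever $\xi\perp\nu$. It is (A3s) if, moreover, the inequality is strict for non-zero $\xi\perp\nu$.
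\end{Definition}

Our main result is the following.

\begin{Theorem}\label{th-main}
Let $g_*$ be a smooth Riemannian metric defined near a point $p$ of an $n$-manifold. The following are equivalent:
\begin{enumerate}
\item[(i)] the sectional curvatures of $g_*$ at $p$ are positive;
\item[(ii)] a neighbourhood of $p$ is isometric to an open subset of a closed (A3s) manifold;
\item[(iii)] every $n$-dimensional spherical space form, in particular $S^n$, carries an (A3s) metric with an open subset isometric to a neighbourhood of $p$.
\end{enumerate}
\end{Theorem}

Thus an inequality between the curvature tensor and its covariant derivatives at a point, if valid on all closed (A3s) manifolds, is valid for all positively curved metrics. In contrast, NNCC implies an inequality on $\nabla^2R$ (Lemma \ref{lem-taylor}) which positively curved metrics may violate. This gives:

\begin{Corollary}\label{cor-km}
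On every spherical space form of dimension $n\geq2$, there is a non-empty $C^4$-open set of smooth metrics which are (A3s) and not NNCC. In particular, there are real analytic ones.
\end{Corollary}

A closed manifold is said to have the \emph{transport continuity property} if the optimal map between any two probability densities bounded away from $0$ and $\infty$ is continuous. The next statement is the only one that depends on the preprint \cite{oa2}.

\begin{Corollary}\label{cor-prod}
The transport continuity property does not pass to Riemannian products. The manifolds $M$ of Corollary \ref{cor-km} have it, while $M\times N$ does not, for any closed manifold $N$ of dimension at least one.
\end{Corollary}

In low dimensions, we can tell exactly where the two conditions differ.

\begin{Corollary}\label{cor-low}
A closed manifold of dimension $2$ or $3$ carries a metric which is (A3w) and not NNCC if and only if its fundamental group is finite.
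\end{Corollary}

Theorem \ref{th-main} will be deduced from a more precise statement, which holds up to the conjugate locus.

\begin{Theorem}\label{th-strong}
Let $(M,g_0)$ be a closed $n$-manifold of constant curvature $1$, and let $U$ be a neighbourhood of a point $o\in M$. Let $g_*$ be a germ of metric in dimension $n$ whose sectional curvatures at the base point lie in $(0,\frac12]$. There exist $\varsigma>0$ and smooth metrics $g_\eps$ on $M$, for all small $\eps>0$, such that:
\begin{enumerate}
\item[(i)] $g_\eps=g_0$ outside $U$, and $g_\eps\to g_0$ in $C^1$ as $\eps\downarrow0$;
\item[(ii)] the germ of $g_\eps$ at $o$ is isometric to $g_*$;
\item[(iii)] every smooth metric in some $C^4$ neighbourhood of $g_\eps$ satisfies
\begin{equation}\label{goal}
\CC(m,V)(\xi,\nu)+\langle\xi,\nu\rangle^2\geq\varsigma\,|\xi|^2|\nu|^2
\end{equation}
for all $(m,V)\in\noconj$ and all $\xi,\nu\in T_mM$.
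\end{enumerate}
\end{Theorem}

\begin{Remark}
{\rm We do not treat germs with some planes of zero curvature, for which further necessary conditions are known \cite{lee}. Nor do we decide whether a closed manifold can carry an (A3w) metric and no NNCC metric at all.}
\end{Remark}

The method comes from Delano\"e and Ge \cite{dg2}: read the $c$-curvature on the Jacobi equation, compare that equation with its constant curvature model, and treat the approach to conjugacy separately. In \cite{dg2}, as in \cite{frv2}, the curvature is $C^2$ close to that of the model. Here it is not even $C^0$ close. We join $g_0$ to $g_*$ by a logarithmic cut-off, a classical way of preserving an open curvature condition (see \cite{bh}). Since (A3s) is not a pointwise condition, such flexibility results do not apply to it, and the cut-off does produce unbounded terms in $\CC$. The new observation is that their leading part is an integral along a straight line which has a sign, provided the curvature is \emph{lowered} towards $o$. The next terms cancel by parity.

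Section \ref{sec-expr} gives a variational expression for the $c$-curvature. Section \ref{sec-perturb} constructs the metrics and compares their $c$-curvature with the spherical one. We then prove (\ref{goal}) near conjugacy (Section \ref{sec-conj}) and away from it (Section \ref{sec-else}), and assemble the results in Section \ref{sec-synth}. The main perturbation lemma is proved in Appendix \ref{app-a}.\\

A word on conventions. We normalize $R$ so that $R(X,Y,Y,X)$ is the sectional curvature times $|X\wedge Y|^2$. A dot is a derivative along a geodesic, a prime is $\partial_\lambda$ at $\lambda=0$, and $*$ between two tensors is a contraction with bounded coefficients. We always set
$$\eta=1/\log(1/\eps).$$
The letter $C$ and the symbol $O(\cdot)$ stand for bounds which may depend on $g_0$, $g_*$ and $U$, but never on $\eps$ or on the geodesic considered. Appendix \ref{app-b} records the order in which the constants are chosen.

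\section{$c$-curvature expression in dimension $n$}\label{sec-expr}
\subsection{General case}
Fix $(m,V)\in\noconj$ and $\xi,\nu\in T_mM$. Put $V_\lambda=V+\lambda\nu$ and $\gamma_\lambda(t)=\exp_m(tV_\lambda)$. We identify the tangent spaces along each $\gamma_\lambda$ with $T_mM$ by parallel transport, so that $\dot\gamma_\lambda\equiv V_\lambda$. Define symmetric endomorphisms $\RR_\lambda(t)$ of $T_mM$ and the index form by
$$\langle\RR_\lambda(t)Z,Z\rangle=R_{\gamma_\lambda(t)}(Z,V_\lambda,V_\lambda,Z),\qquad I_\lambda(Z)=\int_0^1\big(|\dot Z|^2-\langle\RR_\lambda Z,Z\rangle\big)dt .$$
We omit the subscript when $\lambda=0$. For small $\lambda$, the form $I_\lambda$ is positive definite on $H^1_0=H^1_0([0,1],T_mM)$. The solution of
$$\ddot J_\lambda+\RR_\lambda J_\lambda=0,\qquad J_\lambda(0)=\xi,\quad J_\lambda(1)=0,$$
therefore minimizes $I_\lambda$ among fields with the same end values. On $\nocut$, the second variation formula gives
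\begin{equation}\label{hess}
A(m,V_\lambda)(\xi)=I_\lambda(J_\lambda),
\end{equation}
and (\ref{hess}) defines the extension of $A$ to $\noconj$. Expressions of $\CC$ by Jacobi fields can be found in \cite{dg2,frv2,lm}. The following one is suited to lower bounds.

\begin{Lemma}\label{lem-var}
We have $\CC(m,V)(\xi,\nu)=\max_{Z\in H^1_0}Q(J,Z)$, where
$$Q(J,Z)=\int_0^1\langle\RR''J,J\rangle\,dt+4\int_0^1\langle\RR'J,Z\rangle\,dt-2I(Z).$$
\end{Lemma}
\textbf{Proof.} Since $J$ is $I$-orthogonal to $H^1_0$,
$$I_\lambda(J+\lambda Z)=I(J)-\lambda\int_0^1\langle\RR'J,J\rangle\,dt-\frac{\lambda^2}{2}Q(J,Z)+O(\lambda^3).$$
The left-hand side exceeds $I_\lambda(J_\lambda)$ by $I_\lambda(J+\lambda Z-J_\lambda)$. This excess is non-negative, vanishes at $\lambda=0$, and is $O(\lambda^4)$ if $Z=J'$. Comparing second derivatives gives the result. \hfill$\square$

\subsection{Constant curvature case}\label{sec-sphere}
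A bar marks the objects obtained by replacing $\RR_\lambda$ with its value in constant curvature $1$, namely $\bar\RR_\lambda=|V_\lambda|^2{\rm Id}-V_\lambda\otimes V_\lambda$. Thus
\begin{equation}\label{round}
\bar\RR'J=2\langle V,\nu\rangle J-\langle\nu,J\rangle V-\langle V,J\rangle\nu,\qquad
\langle\bar\RR''J,J\rangle=2|J\wedge\nu|^2 .
\end{equation}
Let $\bar J\not\equiv0$ solve $\ddot{\bar J}+\bar\RR\bar J=0$ with $\bar J(1)=0$. If $|V|<\pi$, then $\bar J(0)\neq0$. If $|V|=\pi$ and $\bar J(0)=0$, then $\bar J$ is $\sin(\pi t)$ times a constant vector orthogonal to $V$.

We will need one value of $\overline Q$. Let $|V|=\pi$, let $\nu\perp V$ be a unit vector, and take
$$\bar J=\pm\pi^{-1}\sin(\pi t)\,\nu,\qquad Z=\mp\pi^{-3}\sin(\pi t)\,V .$$
By (\ref{round}), the three terms of $\overline Q$ are $0$, $2\pi^{-2}$ and $-\pi^{-2}$. Hence
\begin{equation}\label{conj-value}
\overline Q(\bar J,Z)=\pi^{-2}.
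\end{equation}

\subsection{Expansion at the origin}
Expansions of the following kind go back to \cite{loe}; see also \cite{lee,dg2}.

\begin{Lemma}\label{lem-taylor}
For $\xi,\nu,u\in T_mM$, we have $\CC(m,0)(\xi,\nu)=\frac23R(\xi,\nu,\nu,\xi)$ and, as $\tau\to0$,
\begin{equation}\label{obstruction}
\CC(m,\tau u)(\xi,\xi)=\tau^2\Big[\frac1{30}\nabla^2_{\xi,\xi}R(\xi,u,u,\xi)+\frac2{45}|R(\xi,u)\xi|^2\Big]+O(\tau^3).
\end{equation}
In particular, the bracket is non-negative on an NNCC manifold.
\end{Lemma}
\textbf{Proof.} Writing $J=(1-t)\xi+Z$ in (\ref{hess}) gives
$$A(m,V)(\xi)=|\xi|^2-\int_0^1(1-t)^2\langle\RR\xi,\xi\rangle\,dt+\min_{Z\in H^1_0}\Big[I(Z)-2\int_0^1(1-t)\langle\RR\xi,Z\rangle\,dt\Big].$$
To leading order in $V$, the minimizer is $\frac16\big((1-t)-(1-t)^3\big)R(\xi,V)V$. Expanding $\RR(t)$ at $t=0$, we obtain
\begin{align*}
A(m,V)(\xi)={}&|\xi|^2-\Big(\frac13R+\frac1{12}\nabla_VR+\frac1{60}\nabla^2_{V,V}R\Big)(\xi,V,V,\xi)\\
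&-\frac1{45}|R(\xi,V)V|^2+O(|V|^5).
\end{align*}
As $A$ is smooth in $V$, this expansion may be differentiated twice. The first claim follows. For the second, take $V=\tau u+\lambda\xi$ and note that $\xi\wedge V=\tau\,\xi\wedge u$ does not depend on $\lambda$. \hfill$\square$

\section{Perturbative tools}\label{sec-perturb}
From now on we are in the setting of Theorem \ref{th-strong}. We write $g_0$ near $o$, and $g_*$ near its base point, in normal coordinates $x\in\mathbb R^n$. Let $R_0$ and $R_*$ be their curvature tensors at $x=0$, and let $\kappa>0$ be the least sectional curvature of $R_*$. Then
$$k:=g_*-g_0=P+P_3+O(|x|^4),\qquad P(x)=\tfrac13(R_0-R_*)(x,\cdot,\cdot,x),$$
where $P_3$ is homogeneous of degree $3$.

In coordinates, the curvature tensor of any metric $g$ has the form $\Rm[g]+g^{-1}*\partial g*\partial g$. Here $\Rm$ is the linear operator with constant coefficients determined by
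\begin{equation}\label{rm}
\Rm[h](J,e,e,J)=\partial_J\partial_eh(J,e)-\tfrac12\partial_J^2h(e,e)-\tfrac12\partial_e^2h(J,J)
\end{equation}
for constant vectors $J,e$. In particular, $\Rm[P]=R_*-R_0$.

\subsection{The profile of the well}
Fix an even mollifier $\rho\geq0$ on $\mathbb R^n$, smooth, compactly supported and of integral $1$. Let $H$ be the convolution of $P(x)\log|x|$ with $\rho$, minus its Taylor polynomial of degree $2$ at the origin. Set
$$G=H-\tfrac12\log(1+|x|^2)\,P .$$
The tensor fields $H$ and $G$ are smooth and even, and they are $O(|x|^4)$ at the origin. For large $|x|$, mollifying changes the $j$-th derivatives of $P\log|x|$ by $O(|x|^{1-j}\log|x|)$. Therefore
\begin{equation}\label{symbol}
|\partial^jG|\leq C_j(1+|x|)^{2-j}\quad(j\geq0),\qquad|\partial^jH|\leq C_j(1+|x|)^{2-j}\quad(j\geq3).
\end{equation}
The whole construction rests on the next inequality.

\begin{Lemma}\label{lem-sign}
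For all $b,e,Y,J\in\mathbb R^n$ with $e\neq0$,
$$\int_{\mathbb R}\big(\partial_Y^2\Rm[H]\big)_{b+se}(J,e,e,J)\,ds\leq0 .$$
\end{Lemma}
\textbf{Proof.} We may take $|e|=1$. By (\ref{symbol}), the fourth derivatives of $H$ are integrable on the line, and those involving $\partial_e$ have zero integral. In view of (\ref{rm}), it suffices to prove that
\begin{equation}\label{xray}
\int_{\mathbb R}\big(\partial_Y^2\partial_J^2H\big)_{b+se}(e,e)\,ds\geq0\qquad\hbox{for }b,Y,J\in e^\perp .
\end{equation}
For $b\in e^\perp$, we have $P(b+se)(e,e)=\frac13q(b)$, where
$$q(b)=|b|^2-q_*(b),\qquad 0\leq q_*(b):=R_*(b,e,e,b)\leq\tfrac12|b|^2 .$$
Decompose
$$q(b)\log|b+se|=q(b)\log|s|+\tfrac12q(b)\log(1+|b|^2/s^2).$$
The first term is annihilated by $\partial_Y^2\partial_J^2$. The second is integrable in $s$, locally uniformly in $b$, and its integral is $\pi\Phi(b)$ with $\Phi(b)=|b|\,q(b)$. By Fubini's theorem, the left-hand side of (\ref{xray}) is the convolution on $e^\perp$ of the distribution $\frac\pi3\partial_Y^2\partial_J^2\Phi$ with the non-negative function $\int\rho(\cdot+se)\,ds$. It remains to check that this distribution is non-negative.

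If $n=2$, then $\Phi$ is a positive multiple of $|b|^3$ on a line, and the fourth derivative of $|b|^3$ is $12$ times the Dirac mass.

If $n\geq3$, then $\partial^3\Phi$ is homogeneous of degree $0$ on a space of dimension at least $2$. Its distributional derivative is thus its pointwise derivative, which is locally integrable. By homogeneity, $\partial^4\Phi(b)$ vanishes when one of its arguments is $b$. So we may assume that $b,Y,J$ are unit vectors with $Y,J\perp b$. For $y\perp b$, the quartic Taylor term of
$$\Phi(b+y)=\sqrt{1+|y|^2}\,\big(q(b)+2q(b,y)+q(y)\big)$$
is $\frac12|y|^2q(y)-\frac18q(b)|y|^4$. With $\theta=\langle Y,J\rangle$, it follows that
$$\partial_Y^2\partial_J^2\Phi(b)=2q(Y)+2q(J)+8\theta\,q(Y,J)-(1+2\theta^2)\,q(b).$$
This expression is linear in $q$. It equals $3+6\theta^2$ for the form $|\cdot|^2$, and it is at most $2+4|\theta|$ for the form $q_*$. Since $1-4|\theta|+6\theta^2>0$, we are done. \hfill$\square$

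\subsection{The metrics}
Fix $r_0\leq\frac14$ so small that both coordinate systems are defined on $\{|x|\leq3r_0\}$ and that this ball lies in $U$. Fix a smooth function $\chi$ equal to $1$ on $\{|x|\leq1\}$ and to $0$ on $\{|x|\geq2\}$. Set
$$F_\eps=\tfrac12\log(1+|x|^2/\eps^2)\,k+\eps^2G(x/\eps),$$
\begin{equation}\label{metric}
g_\eps=g_0+\chi(x/r_0)\,(k-\eta F_\eps)+\eta\,\chi(x/\eps^2)\,F_\eps .
\end{equation}
Then $g_\eps=g_0$ outside $U$, and $g_\eps=g_*$ on $\{|x|\leq\eps^2\}$. In terms of
$$r=(|x|^2+\eps^2)^{1/2},\qquad \ell=\eta\log(1/r),$$
we have
\begin{equation}\label{cutoff}
k-\eta F_\eps=\ell\,k-\eta\,\eps^2G(x/\eps).
\end{equation}
So $g_\eps$ is a logarithmic interpolation between $g_0$ and $g_*$. The term in $G$ gives the bottom of the well the shape required by Lemma \ref{lem-sign}.

We call a smooth metric $g$ \emph{admissible} if $\|g-g_\eps\|_{C^4}\leq\eta\eps^2$, the norm being taken with respect to $g_0$. For such a metric, define the tensor $E$, with the symmetries of a curvature tensor, by
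$$E(X,Y,Y,X)=R(X,Y,Y,X)-|X\wedge Y|^2_g .$$
Note that $\nabla E=\nabla R$. Here is our main perturbation lemma; it is proved in Appendix \ref{app-a}.

\begin{Lemma}\label{lem-main}
For $\eps$ small, $g_\eps$ is a metric, and every admissible metric $g$ satisfies $\|g-g_0\|_{C^1}\leq C\eta$ and $|R|\leq C$, and has sectional curvature at least $\kappa/2$. Along any geodesic $\gamma:[0,1]\to M$ of $g$ with speed $L\in(0,4]$, we have
\begin{equation}\label{est0}
L\int_0^1|E|\,dt\leq C\eta,\qquad L\int_0^1|\nabla E|\,dt\leq C .
\end{equation}
For every tensor field $w$ along $\gamma$ which vanishes at both ends,
\begin{equation}\label{est1}
\Big|L\int_0^1\langle\nabla E,w\rangle\,dt\Big|\leq C\eta\,\|w\|_{C^1}.
\end{equation}
For all vector fields $Y,J$ along $\gamma$ with $Y(0)=0$ and $J(1)=0$,
\begin{equation}\label{est2}
\int_0^1\nabla^2_{Y,Y}E(J,\dot\gamma,\dot\gamma,J)\,dt\geq-C\eta\,\|Y\|^2_{C^2}\|J\|^2_{C^2}.
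\end{equation}
\end{Lemma}

The norms along $\gamma$ are those of covariant derivatives in $t$. Estimate (\ref{est2}) is only one-sided: for a geodesic through $o$, the integral can be as large as $\eta/\eps$.

\subsection{Comparison of the $c$-curvatures}
Let $g$ be admissible, and return to the notation of Section \ref{sec-expr}. We say that $(m,V,\xi,\nu)$ is \emph{normalized} if
$$(m,V)\in\noconj,\qquad L:=|V|>0,\qquad|\nu|=1,\qquad|\dot J(1)|=1 .$$
Normalizing $\dot J(1)$ instead of $\xi=J(0)$ keeps $J$ bounded up to conjugacy. Let $\bar J$ solve $\ddot{\bar J}+\bar\RR\bar J=0$ with the same value and derivative as $J$ at $t=1$.

\begin{Corollary}\label{cor-comp}
For $\eps$ small, normalized data satisfy
\begin{equation}\label{comp0}
L^2\leq\pi^2+C\eta,\qquad\|J-\bar J\|_{C^1}\leq C\eta,
\end{equation}
\begin{equation}\label{comp1}
\CC(m,V)(\xi,\nu)\geq\kappa\int_0^1|\bar J\wedge\nu|^2dt-C\eta .
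\end{equation}
If moreover $L\geq1$, then for every $C^1$ field $Z$ vanishing at both ends,
\begin{equation}\label{comp2}
\CC(m,V)(\xi,\nu)\geq\overline Q(\bar J,Z)-C\eta\,(1+\|Z\|_{C^1}^2).
\end{equation}
\end{Corollary}
\textbf{Proof.} Write $\RR_\lambda=\bar\RR_\lambda+\EE_\lambda$, so that $\langle\EE_\lambda Z,Z\rangle=E(Z,V_\lambda,V_\lambda,Z)$. If $L\leq4$, then (\ref{est0}) gives $\|\EE\|_{L^1}\leq C\eta$. Evaluating $I\geq0$ on $\sin(\pi t)$ times a unit normal vector yields $L^2\leq\pi^2+C\eta$. The case $L>4$ is excluded, for small $\eps$, by the same argument on a subarc of length $4$. Gronwall's lemma gives the rest of (\ref{comp0}), as well as $\|J\|_{C^2}\leq C$.

Next, we bound the variation of the geodesic. The field $Y=\partial_\lambda\gamma_\lambda$ solves $\ddot Y+\RR_\lambda Y=0$ with $Y(0)=0$ and $\dot Y(0)=\nu$, so $\|Y\|_{C^2}\leq C$. In our parallel frames, the covariant derivative in $\lambda$ reads $\partial_\lambda+\Omega$, where
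$$\Omega(t)=\int_0^tR(V_\lambda,Y)\,d\tau,\qquad\|\Omega\|_{C^1}\leq C .$$
Hence the components of any tensor field $S$ satisfy $\partial_\lambda S=\nabla_YS+\Omega*S$. Taking $S=R$ and using the second part of (\ref{est0}), we get $L\|R'\|_{L^1}\leq C$, and so $\|\RR'\|_{L^1}\leq C$. The field $Y'$ solves $\ddot Y'+\RR Y'=-\RR'Y$ with zero initial data, so $\|Y'\|_{C^1}\leq C$. Differentiating the formula for $\Omega$ then gives $|\Omega'|\leq C$. Finally, the covariant derivative $W=Y'+\Omega Y$ of $Y$ in $\lambda$ satisfies $W(0)=0$ and $\|W\|_{C^1}\leq C$.

The components of $E$ satisfy
\begin{align*}
E'&=\nabla_YE+\Omega*E,\\
E''&=\nabla^2_{Y,Y}E+\nabla_WE+\Omega*\nabla_YE+(\Omega'+\Omega*\Omega)*E .
\end{align*}
Since
$$\langle\EE''J,J\rangle=E''(J,V,V,J)+4E'(J,\nu,V,J)+2E(J,\nu,\nu,J),$$
we obtain
$$\langle\EE''J,J\rangle=\nabla^2_{Y,Y}E(J,V,V,J)+L\langle\nabla E,w\rangle+2E(J,\nu,\nu,J)+O(L|E|).$$
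Here $w$ collects the terms in $\nabla E$, all of which contain a factor $V$. It is bounded in $C^1$. Each of its terms contains a factor $Y$ or $W$, and a factor $J$, so it vanishes at both ends. In the same way,
$$\langle\EE'J,Z\rangle=\nabla_YE(J,V,V,Z)+O(L|E|\,|Z|).$$
We integrate these two identities and apply (\ref{est0}), (\ref{est1}) and (\ref{est2}). As $|I(Z)-\bar I(Z)|\leq C\eta\|Z\|^2_{C^0}$, Lemma \ref{lem-var} yields
\begin{equation}\label{master}
\CC(m,V)(\xi,\nu)\geq\overline Q(J,Z)+2\int_0^1E(J,\nu,\nu,J)\,dt-C\eta\,(1+\|Z\|_{C^1}^2).
\end{equation}
For $Z=0$, by (\ref{round}), the first two terms on the right add up to
$$2\int_0^1R(J,\nu,\nu,J)\,dt\geq\kappa\int_0^1|J\wedge\nu|^2dt .$$
For $L\geq1$, the second term is $O(\eta)$ by (\ref{est0}). Replacing $J$ by $\bar J$ by means of (\ref{comp0}), we get (\ref{comp1}) and (\ref{comp2}). \hfill$\square$

\section{$c$-curvature positivity near conjugacy}\label{sec-conj}
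\begin{Proposition}\label{prop-conj}
There exist $\delta\in(0,1)$ and $\varsigma_1,\eps_1>0$ such that, for $\eps\leq\eps_1$, every admissible metric satisfies
$$\CC(m,V)(\xi,\nu)+\langle\xi,\nu\rangle^2\geq\varsigma_1$$
for all normalized data with $|V|\geq\pi-\delta$.
\end{Proposition}
\textbf{Proof.} Otherwise, there is a sequence of admissible metrics with $\eps\to0$, and of normalized data with $\liminf|V_i|\geq\pi$, whose $c$-curvatures $\CC_i$ satisfy
\begin{equation}\label{absurd}
\limsup\big(\CC_i+\langle\xi_i,\nu_i\rangle^2\big)\leq0 .
\end{equation}
Identify the tangent spaces with $\mathbb R^n$ by orthonormal bases. By (\ref{comp0}), after extraction, $V_i\to V$ with $|V|=\pi$, and $\nu_i\to\nu$. Moreover, $J_i$ and $\bar J_i$ converge in $C^1$ to a solution $\bar J$ of the constant curvature equation, with $\bar J(1)=0$ and $|\dot{\bar J}(1)|=1$.

From (\ref{comp1}) and (\ref{absurd}), we infer that $\bar J\wedge\nu\equiv0$ and $\langle\bar J(0),\nu\rangle=0$. Hence $\bar J(0)=0$. By Section \ref{sec-sphere}, this forces $\nu\perp V$ and $\bar J=\pm\pi^{-1}\sin(\pi t)\,\nu$. Now apply (\ref{comp2}) with the fixed field $Z$ of (\ref{conj-value}). We obtain $\liminf\CC_i\geq\pi^{-2}$, which contradicts (\ref{absurd}). \hfill$\square$

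\section{$c$-curvature positivity elsewhere}\label{sec-else}
\begin{Proposition}\label{prop-else}
For each $\delta\in(0,1)$, there exist $\varsigma_2,\eps_2>0$ such that, for $\eps\leq\eps_2$, every admissible metric satisfies
$$\CC(m,V)(\xi,\nu)+\langle\xi,\nu\rangle^2\geq\varsigma_2$$
for all normalized data with $|V|\leq\pi-\delta$.
\end{Proposition}
\textbf{Proof.} By (\ref{comp0}) and (\ref{comp1}), the left-hand side is at least $\Psi-C\eta$, where
$$\Psi=\kappa\int_0^1|\bar J\wedge\nu|^2dt+\langle\bar J(0),\nu\rangle^2 .$$
This is a continuous function of $(V,\nu,\dot{\bar J}(1))$ on the compact set
$$\{|V|\leq\pi-\delta\}\times S^{n-1}\times S^{n-1},$$
which includes $V=0$. If it vanished, then $\bar J(0)$ would be both parallel and orthogonal to $\nu$. This is impossible, since $\bar J(0)\neq0$ for $|V|<\pi$. Take $\varsigma_2=\frac12\min\Psi$, and $\eps_2$ so small that $C\eta\leq\varsigma_2$. \hfill$\square$

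\section{Proofs of the theorems and of their corollaries}\label{sec-synth}
\paragraph{Proof of Theorem \ref{th-strong}.} Properties (i) and (ii) follow from (\ref{metric}) and Lemma \ref{lem-main}. Take $\delta$ from Proposition \ref{prop-conj}, use it in Proposition \ref{prop-else}, and let $\eps\leq\min(\eps_1,\eps_2)$. Normalized data satisfy $|\xi|=|J(0)|\leq C$. So every admissible metric satisfies (\ref{goal}) at such data, with $\varsigma=\min(\varsigma_1,\varsigma_2)/C^2$. Both sides of (\ref{goal}) are quadratic in $\xi$ and in $\nu$, which removes the normalization. The case $V=0$ follows by continuity. \hfill$\square$

\paragraph{Proof of Theorem \ref{th-main}.} Clearly (iii) implies (ii), and (ii) implies (i) by Lemma \ref{lem-taylor}. Assume (i). Multiply $g_*$ by a constant so large that its curvatures at $p$ are at most $\frac12$. Apply Theorem \ref{th-strong}, and divide $g_\eps$ by the same constant. Since (\ref{goal}) implies (A3s), and (A3s) is invariant under scaling, we get (iii). \hfill$\square$

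\paragraph{Proof of Corollary \ref{cor-km}.} In normal coordinates for $g_0$, consider the germ $\exp(2x_1^4)\,g_0$. It has the same $3$-jet as $g_0$ at the origin, hence curvature $1$ there. By (\ref{rm}), it satisfies at the origin
$$\nabla^2_{\partial_1,\partial_1}R(\partial_1,\partial_2,\partial_2,\partial_1)=-\partial_1^4(x_1^4)=-24 .$$
For $\xi=\partial_1$ and $u=\partial_2$, the bracket in (\ref{obstruction}) equals $-\frac45+\frac2{45}<0$. This sign is preserved by scaling and by $C^4$ small changes of the metric. Apply Theorem \ref{th-strong} to $g_*=2\exp(2x_1^4)\,g_0$. All smooth metrics $C^4$ close enough to the resulting $g_\eps$ are (A3s), and by Lemma \ref{lem-taylor} none of them is NNCC. Real analytic metrics are dense in the $C^4$ topology. \hfill$\square$

\paragraph{Proof of Corollary \ref{cor-prod}.} By \cite{oa2}, on a closed (A3w) manifold of dimension at least two, the optimal maps between densities bounded away from $0$ and $\infty$ are bi-H\"older homeomorphisms. This applies to $M$. Since $M$ is not NNCC, the product $M\times N$ is not (A3w), by \cite{km2}. Finally, the transport continuity property implies (A3w) \cite{loe,frv1}. \hfill$\square$

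\paragraph{Proof of Corollary \ref{cor-low}.} A closed manifold of dimension $2$ or $3$ with finite fundamental group is diffeomorphic to a spherical space form; in dimension $3$, this is Perelman's theorem \cite{mt}. So Corollary \ref{cor-km} applies.

Conversely, let $M$ be a closed (A3w) manifold, of any dimension, with infinite fundamental group. Its curvature is non-negative, so its universal cover splits off a line \cite{cg}. We argue as in \cite{km2}. By (\ref{hess}), the $c$-curvature can be computed on the cover. There it does not depend on the components of $\xi$ and $\nu$ along the line. These components can always be changed so that $\xi\perp\nu$. Hence $M$ is NNCC. \hfill$\square$

\appendix
\section{Proof of Lemma \ref{lem-main}}\label{app-a}
We first describe $E$, $\nabla E$ and $\nabla^2E$ near $o$, then the geodesics which pass there, and finally we integrate. Put $h=g-g_0$. By (\ref{symbol}) and (\ref{cutoff}), $h$ is $O(\eta)$ in $C^4$ outside any fixed neighbourhood of $o$. There we have
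\begin{equation}\label{far}
|E|+|\nabla E|+|\nabla^2E|\leq C\eta .
\end{equation}

\subsection{Pointwise estimates}
We work on $\{|x|\leq r_0\}$, where $0\leq\ell\leq1$ and $|\partial^j\ell|\leq C_j\eta\,r^{-j}$ for $j\geq1$. Set
$$\omega=\eta+\ell\leq\min(2,\eta/r),\qquad\beta=\eta\,\eps^{-2}\,{\bf 1}_{\{|x|\leq2\eps^2\}},\qquad H_\eps(x)=\eps^2H(x/\eps).$$
From (\ref{metric}) and (\ref{cutoff}), we get
$$h=h_2+\ell P_3+h_4,\qquad h_2=\ell P-\eta\,\eps^2G(x/\eps)=P-\eta H_\eps,$$
where
$$h_4=\ell\,(k-P-P_3)+\eta\,\chi(x/\eps^2)F_\eps+(g-g_\eps).$$
Let $j\leq4$. The $j$-th derivatives of the first term of $h_4$ are $O(\omega r^{4-j})$. For $|x|\leq\eps$, we have $|\partial^jF_\eps|\leq C\eps^{-2}|x|^{4-j}$. So the $j$-th derivatives of the second term are $O(\eta\eps^{6-2j})$, and they are supported in $\{|x|\leq2\eps^2\}$. Those of the third term are $O(\eta\eps^2)$. Together with (\ref{symbol}), this gives
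\begin{equation}\label{hbounds}
\begin{gathered}
|\partial^jh|\leq C\omega r^{2-j}\quad(j\leq2),\qquad|\partial^3h|\leq C\eta/r,\\
\partial^2h=\ell\,\partial^2P+O(\eta+r),\\
|\partial^3(\ell P_3+h_4)|\leq C\omega,\qquad|\partial^4h_4|\leq C(\omega+\beta).
\end{gathered}
\end{equation}
In particular, $\|h\|_{C^1}\leq C\eta$, so $g_\eps$ is a metric for small $\eps$. Since $\partial g_0=O(|x|)$, we also have
$$|\partial g|\leq Cr,\qquad|\partial^2g|\leq C,\qquad|\partial^3g|\leq C/r .$$
The Christoffel symbols of $g$ thus satisfy $|\Gamma|\leq Cr$ and $|\partial\Gamma|\leq C$.

The tensor $E$ has the form $\Rm[g]+g^{-1}*\partial g*\partial g+g*g$, and it vanishes for $g=g_0$. Therefore
$$E=\Rm[h]+h*\Theta_1+\partial h*\Theta_2 .$$
Here $\Theta_1$ and $\Theta_2$ are smooth functions of $(g,g_0,\partial g,\partial g_0)$, and $\Theta_2$ is linear in $(\partial g,\partial g_0)$. Thus $\Theta_2=O(r)$, and both have bounded first derivatives and second derivatives $O(1/r)$. By (\ref{hbounds}), the difference $E-\Rm[h]$ is $O(\omega r^2)$, and its first two derivatives are $O(\omega)$. Hence $|E|\leq C\omega$ and $|\partial E|\leq C\eta/r$. It follows that $\nabla E-\partial E$ and $\nabla^2E-\partial^2E$ are $O(\omega)$ as well.

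For $j=1,2$, say that a tensor field $a$ on $\mathbb R^n$, depending on $\eps$, is \emph{of type $j$} if
$$a(-x)=(-1)^ja(x),\qquad|a|\leq Cr^{-j},\qquad|\partial a|\leq Cr^{-j-1}.$$
We have proved that
\begin{equation}\label{structure}
\begin{gathered}
|E|\leq C\omega,\qquad\nabla E=\eta\,a_1+O(\omega),\\
\nabla^2E=\eta\,a_2+\eta\,\tilde a_1+O(\omega+\beta),
\end{gathered}
\end{equation}
where
$$a_1=-\partial\Rm[H_\eps],\qquad a_2=-\partial^2\Rm[H_\eps],\qquad\tilde a_1=\eta^{-1}\partial^2\Rm[\ell P_3].$$
By (\ref{symbol}), $a_1$ is of type $1$ and $a_2$ is of type $2$. The field $\tilde a_1$ is of type $1$, because at least one of the four derivatives falls on $\ell$.

Finally, $|R|\leq C$, and (\ref{hbounds}) gives
$$R=(1-\ell)R_0+\ell R_*+O(\eta+r).$$
Where $r\leq\eta$, the sectional curvature is therefore at least $\kappa-C\eta$. Everywhere else on $M$, we have $|E|\leq C\eta(1+\log(1/\eta))$, which tends to $0$. So the curvature is at least $\kappa/2$ for small $\eps$.

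\subsection{Geodesics near the well}
Extend $\gamma$ to a complete geodesic, and parametrize it by arc length $s$. In the chart, it satisfies $|\ddot x|\leq Cr$. Fix $r_1\leq r_0/4$, independent of $\eps$, so small that on $\{|x|\leq4r_1\}$ and for $\eps\leq r_1$,
$$0.9\leq|\dot x|\leq1.1,\qquad\frac{d^2}{ds^2}|x|^2\geq1 .$$
Each visit of $\gamma$ to $\{|x|\leq r_1\}$ then takes place within an interval $|s-s_0|\leq2r_1$, centred at a local minimum $s_0$ of $|x|$. On this interval, $\gamma$ stays in $\{|x|\leq4r_1\}$. By strict convexity, these intervals are pairwise disjoint, so at most $C$ of them meet the original arc. Outside them, (\ref{far}) applies and contributes $O(\eta)$ to each integral of the lemma. It is thus enough to treat one interval.

Translate $s$ so that $s_0=0$, and put
$$b=x(0),\qquad e=\dot x(0),\qquad\zeta(s)=(|b|^2+\eps^2+s^2)^{1/2}.$$
Then $b\perp e$ in the Euclidean sense, and $r$ is comparable to $\zeta(s)$ both at $x(s)$ and at $b+se$. Integrating $|\ddot x|\leq C\zeta$ twice gives $|x(s)-b-se|\leq Cs^2\zeta$. If $r_1$ is small enough, then $r\geq\zeta/2$ on the segment which joins these two points. For $a$ of type $j$, this implies
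\begin{equation}\label{straight}
|a(x(s))-a(b+se)|\leq Cs^2\zeta^{-j}\leq C .
\end{equation}
We will also use the following cancellation, valid for $a$ of type $j$ and all $\sigma>0$:
\begin{equation}\label{parity}
\Big|\int_{-\sigma}^\sigma s^{j-1}a(b+se)\,ds\Big|\leq C .
\end{equation}
Indeed, by parity, the integral equals
$$\int_0^\sigma s^{j-1}\big[a(b+se)-a(-b+se)\big]ds .$$
The integrand is $O(1/|b|)$ for $s\leq|b|$. It is $O(|b|/s^2)$ for $s\geq|b|$, by the mean value inequality.

From now on, $\sigma=\min(L,2r_1)$. Since $L\leq4$, we have $L/\sigma\leq C$.

\subsection{Estimates of order 0}
On our interval, $r\geq\zeta/2$ and $|x|\geq|s|/2$. Hence
\begin{equation}\label{small}
\int(\omega+\beta)\,ds\leq C\eta,\qquad\int\frac\eta r\,ds\leq C\eta\log(1/\eps)=C .
\end{equation}
As $ds=L\,dt$, these bounds and (\ref{structure}) prove (\ref{est0}).

\subsection{Estimates of order 1}
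Assume that $\|w\|_{C^1}\leq1$, and extend $w$ by zero beyond the ends of the arc. Because $w$ vanishes at those ends, its coordinate components are Lipschitz functions of $s$. They are supported in an interval of length $L$, and they satisfy $|w|\leq C$ and $|\partial_sw|\leq C/L$. We claim that, for $a$ of type $1$,
\begin{equation}\label{pv}
\Big|\int_{-2r_1}^{2r_1}a(x(s))\cdot w(s)\,ds\Big|\leq C .
\end{equation}
The region $|s|\geq\sigma$ contributes at most $CL/\sigma\leq C$. On $|s|\leq\sigma$, replacing $w(s)$ by $w(0)$ costs at most
$$C\int_{-\sigma}^\sigma\frac{|s|}{L\zeta}\,ds\leq C .$$
Replacing $x(s)$ by $b+se$ then costs at most $C$, by (\ref{straight}). What remains is bounded by (\ref{parity}). This proves (\ref{pv}), and (\ref{est1}) follows from (\ref{structure}) and (\ref{small}).

\subsection{Estimates of order 2}
Assume that $Y$ and $J$ have $C^2$ norm at most $1$, and let $T=\dot\gamma/L$. The integral in (\ref{est2}) equals
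$$L\int\nabla^2E\cdot w\,ds,\qquad w=Y\otimes Y\otimes J\otimes T\otimes T\otimes J .$$
This field $w$ vanishes to second order at both ends of the arc, so its extension by zero is $C^{1,1}$. Since $\Gamma$ and $\partial\Gamma$ are bounded, its coordinate components satisfy
$$|w|\leq C,\qquad|\partial_sw|\leq C/L,\qquad|\partial_s^2w|\leq C/L^2 .$$
In the expression (\ref{structure}) of $\nabla^2E$, the terms $\eta\tilde a_1$ and $O(\omega+\beta)$ contribute $O(\eta)$, by (\ref{pv}) and (\ref{small}). For the remaining term, we claim that
\begin{equation}\label{lens}
L\int_{-2r_1}^{2r_1}a_2(x(s))\cdot w(s)\,ds=L\int_{\mathbb R}a_2(b+se)\cdot w(0)\,ds+O(1).
\end{equation}
The region $|s|\geq\sigma$ contributes at most $CL/\sigma\leq C$ to each side. On $|s|\leq\sigma$, we replace $x(s)$ by $b+se$ using (\ref{straight}), and we write
$$w(s)=w(0)+s\,\partial_sw(0)+O(s^2/L^2).$$
The remainder contributes at most $C\sigma/L\leq C$. The linear term contributes $O(1)$, by (\ref{parity}) with $j=2$. This proves (\ref{lens}).

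Now $w(0)$ is either zero or of the form $Y_0\otimes Y_0\otimes J_0\otimes e\otimes e\otimes J_0$. Moreover,
$$a_2(x)=-\eps^{-2}\big(\partial^2\Rm[H]\big)(x/\eps).$$
By Lemma \ref{lem-sign}, the integral on the right of (\ref{lens}) is non-negative. Multiplying (\ref{lens}) by $\eta$, we obtain (\ref{est2}). \hfill$\square$

\section{Order of choice of the constants}\label{app-b}
The data $g_0$, $g_*$ and $U$ determine $\kappa$, $P$ and $r_0$, and the functions $\rho$ and $\chi$ are fixed once and for all. These determine the constants in (\ref{hbounds}) and (\ref{structure}), which in turn determine $r_1$. The constants of Lemma \ref{lem-main} and Corollary \ref{cor-comp} come next. Proposition \ref{prop-conj} then provides $\delta$ and $\varsigma_1$, and Proposition \ref{prop-else} provides $\varsigma_2$. The parameter $\eps$ is chosen last.

\end{document}
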